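\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb}

\def\C{{\mathbb C}}
\def\cO{{\mathcal O}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cW{{\mathcal W}}
\def\fa{{\mathfrak a}}
\def\fg{{\mathfrak g}}
\def\fh{{\mathfrak h}}
\def\fm{{\mathfrak m}}
\def\fn{{\mathfrak n}}
\def\d{{\partial}}
\def\wt{\widetilde}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\id}{id}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}

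\title[Orbits of non-semisimple Losev-Manin CohFT's]
{Group action orbits of non-semisimple Losev-Manin cohomological field theories}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Shadrin and Zvonkine proved that their analog of the Givental group
diagonalizes a solution of the commutativity equation if its linear term has
distinct eigenvalues. We show that the linear term can be replaced by the first
nonzero term, of any degree, exactly when no difference of two eigenvalues is a
proper power. This follows from a classification of orbits. For solutions with
a generically diagonalizable differential, the orbit is determined by the
spectrum and the restriction to one line. We find complete invariants when the
differential is diagonalizable along this line, with arbitrary eigenvalues, and
when the eigenvalues are generically distinct, with no condition at the origin.
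For every solution in two or more variables whose differential is not
generically diagonalizable, the reduction to a line fails.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The orbits of the Givental group~\cite{Giv} are well understood at semisimple
points. The group acts transitively on semisimple cohomological field theories
with a given Frobenius algebra~\cite{Tel}, and there is a similar theorem for
flat F-manifolds~\cite{ABLR}. The simplest setting in which to ask what happens
at other points is the commutativity equation $dM\wedge dM=0$. Its solutions
are the generating series of cohomological field theories on the moduli spaces
of Losev and Manin~\cite{LosMan}. Shadrin and Zvonkine constructed the group
action in this setting. They proved that the orbit of $M$ contains a diagonal
solution if $dM$ is diagonalizable at the origin and its eigenvalues there are
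pairwise distinct~\cite[Theorem~4.1]{ShaZvo}.

Several results are known beyond this case. David and Hertling classified the
corresponding connections over two-dimensional F-manifolds~\cite{DavHer1}.
For connections that also have a component along the spectral parameter, there
are a classification in rank two~\cite{Her} and a theorem that splits off
blocks whose eigenvalues differ at the origin~\cite{HYZZ}. For such
connections the theory of coalescing eigenvalues~\cite{CDG,Cot} lets the
functions $u_i$ collide, where $du_i$ are the eigenvalues of~$dM$. However, the
sufficient condition for formal diagonalization in~\cite{Cot} still requires
the $du_i$ to be distinct at the base point. In one variable the question
belongs to the classical theory of turning points~\cite{HanRus,Was}.

In this paper the rank and the number of variables are arbitrary, and the
eigenvalues may agree at the origin to any order. Suppose that $dM$ is
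diagonalizable at the generic point. We prove that, among such solutions, the
orbit of $M$ is determined by the spectrum and by the restriction to one line
(Theorem~\ref{Thm:restr}). If $dM$ is diagonalizable along this line, then it
is diagonalizable over the ring of power series (Theorem~\ref{Thm:spread}). In
that case the orbit is determined by the eigenvalues $du_i$ and by $k_{ij}-1$
matrix series in one variable for each pair $i\ne j$, where $k_{ij}$ is the
largest $k$ such that $u_i-u_j$ is a $k$-th power (Theorem~\ref{Thm:main}).
This gives a necessary and sufficient condition for an arbitrary orbit to
contain a diagonal solution (Corollary~\ref{Cor:crit}). It also extends the
theorem of Shadrin and Zvonkine, in a sharp form, from the linear term of $M$
to a leading term of any degree (Corollary~\ref{Cor:lead}).

If the eigenvalues are distinct at the generic point, we obtain complete
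invariants with no assumption at the origin (Theorem~\ref{Thm:distinct}). This
covers the solutions attached to all points of generically semisimple Frobenius
manifolds. Finally, in two or more variables the reduction to a line fails for
every solution that is not generically diagonalizable
(Theorem~\ref{Thm:nilp}).

We do not classify these last solutions, and we give no normal form on the line
when eigenvalues are repeated and $dM$ is not diagonalizable along it. In two
or more variables our invariants may satisfy relations. We find all of them
only in special cases (Proposition~\ref{Prop:real}).

Proper powers play a similar role in the theorem of Mattei and Moussu on first
integrals~\cite{MatMou}, which is behind the case of rank two. The
linearization of our problem is the formal twisted de Rham complex of
$u_i-u_j$; see~\cite{SabSai} for its relation to vanishing cycles. Our proofs
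use neither result. The arguments for Theorems~\ref{Thm:restr}
and~\ref{Thm:nilp} use the Cauchy-Kovalevskaya method, as does the unfolding
theorem of Hertling and Manin~\cite{HerMan}.

\subsection{The commutativity equation}

Let $V$ be a complex vector space of dimension~$m$. Let
$\cO=\C[[t_1,\dots,t_N]]$, with maximal ideal $\fm$ and field of fractions~$K$,
and put $\d_\alpha=\d/\d t_\alpha$. A matrix or a differential form is
\emph{regular} if its coefficients lie in~$\cO$. A \emph{solution} is a matrix
$M\in\End(V)\otimes\fm$ with $dM\wedge dM=0$. We do not impose the
nonsingularity condition of~\cite{ShaZvo}.

A \emph{curve} $\ell$ is a smooth formal curve through the origin. Given a
curve, we choose coordinates in which it is the first axis and write $s=t_1$.
The restriction of a form to $\ell$ means its pull-back.

\subsection{Towers and the group action}

A \emph{tower} is a family of regular matrices $(M_{a,b})_{a,b\ge0}$ that
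satisfies the master equations
\begin{gather*}
dM_{a+1,b}=M_{a,0}\,dM_{0,b},\qquad dM_{a,b+1}=dM_{a,0}\,M_{0,b},\\
M_{a+1,b}+M_{a,b+1}=M_{a,0}M_{0,b}.
\end{gather*}
A unique element $S$ of the lower triangular group makes all $M_{a,b}$ vanish
at the origin, and it does not change $dM_{0,0}$
\cite[Proposition~3.3 and Corollary~3.4]{ShaZvo}. We assume throughout that $S$
has been applied. Then $M_{a,b}$ has order at least $a+b+1$, and the tower is
determined by the solution $M=M_{0,0}$. Every solution occurs: define $J(z)$ by
$dJ=z^{-1}dM\,J$, $J|_{t=0}=1$, and put
$$
J(-w)^{-1}J(z)=1+(w^{-1}+z^{-1})\sum_{a,b\ge0}M_{a,b}\,w^{-a}z^{-b}.
$$
In particular, $J=1+\sum_b M_{0,b}z^{-b-1}$.

The upper triangular group is $G_+=1+z\End(V)[[z]]$. By
\cite[Proposition~2.3]{ShaZvo}, an element $r=r_lz^l$ of its Lie algebra acts by
\begin{equation}\label{Eq:action}
(r.M)_{a,b}=r_lM_{a+l,b}-(-1)^lM_{a,b+l}\,r_l
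+\sum_{i+j=l-1}(-1)^{i+1}M_{a,i}\,r_l\,M_{j,b}.
\end{equation}
Together with conjugation by $\GL(V)$, this gives an action of
$\cG=\GL(V[[z]])$, which commutes with restriction to a curve. Two solutions
are \emph{equivalent} if they lie in one $\cG$-orbit. If $M$ is equivalent to a
diagonal solution, then for some $R\in G_+$ all the potentials $(R.M)_{a,b}$
are diagonal in one basis of~$V$, so they commute. This is the form in which
Theorem~4.1 of~\cite{ShaZvo} is proved there.

\subsection{The spectrum}

The matrices $\d_\alpha M$ commute. Let $\pi_i$, $i\in I$, be the projectors
onto their joint generalized eigenspaces over the algebraic closure~$\bar K$.
Let $\lambda_i=\sum_\alpha\lambda_{i\alpha}dt_\alpha$ be the corresponding
eigenvalues of~$dM$. These pairwise distinct forms, with their multiplicities
$m_i$, make up the \emph{spectrum}. We call $M$ \emph{generically
diagonalizable} if $dM=\sum\lambda_i\pi_i$.

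The $\lambda_{i\alpha}$ are integral over $\cO$, and $\cO$ is integrally
closed. Thus every Galois invariant polynomial in them belongs to~$\cO$. An
example is
$$
\Delta=\prod_{i\ne j}(\lambda_{i1}-\lambda_{j1}).
$$
A curve $\ell$ is \emph{separating} if $\Delta|_\ell\ne0$, that is, if
$\d_sM|_\ell$ has $|I|$ distinct eigenvalues. If $\d_sM|_\ell$ has $m$ distinct
eigenvalues, then $\ell$ is separating and $M$ is generically diagonalizable.

\begin{lemma}\label{Lem:closed}
The forms $\lambda_i$ are closed, and a generic line through the origin is
separating.
\end{lemma}

\begin{proof}
We have $m_i\lambda_i=\tr(\pi_i\,dM)$, so
$m_i\,d\lambda_i=\tr(d\pi_i\wedge dM)$. With respect to the image and the
kernel of $\pi_i$, the matrix $d\pi_i$ is off-diagonal and $dM$ is block
diagonal. Hence the trace vanishes. This argument works over any algebraically
closed field of characteristic zero with commuting derivations.

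Let $E=\sum t_\alpha\d_\alpha$ and $\lambda_i-\lambda_j=\sum y_\alpha
dt_\alpha$. Suppose $\sum t_\alpha y_\alpha=0$. Differentiating, we get
$Ey_\beta=-y_\beta$. The product $Y\in\cO$ of the $n$ conjugates of $y_\beta$
satisfies $EY=-nY$, so $Y=0$. Thus all $y_\beta$ vanish and $i=j$. Therefore
$\prod_{i\ne j}(\lambda_i-\lambda_j)(E)$ is a nonzero element of~$\cO$. Every
line on which it does not vanish identically is separating.
\end{proof}

\section{The group action and gauge transformations}

In this section we recast the action as a Birkhoff factorization. This
description is standard in Givental's theory; see also~\cite{DavHer2,HYZZ} for
the existence of the special gauge used below.

A \emph{$z$-connection} is a flat connection $d-\Theta$ with
$\Theta=z^{-1}\Phi+\omega_0+z\omega_1+\cdots$, where $\Phi$ and the $\omega_l$
are regular $\End(V)$-valued $1$-forms. A \emph{gauge transformation} is an
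invertible matrix $G$ over $\cO[[z]]$. It replaces $\Theta$ by
$G\Theta G^{-1}+dG\,G^{-1}$, and so it conjugates $\Phi$ by $G|_{z=0}$.

\begin{proposition}\label{Prop:gauge}
The map $M\mapsto d-z^{-1}dM$ induces a bijection between orbits of solutions
and gauge classes of $z$-connections.
\end{proposition}

\begin{proof}
Let $Y$ be a fundamental solution of a $z$-connection, with entries in
$\C((z))[[t]]$ and with $Y|_{t=0}\in\cG$. There is a unique gauge
transformation $G$ such that $GY-1$ contains only negative powers of~$z$; it is
found degree by degree in~$t$. Put $J=GY$. Then $dJ\,J^{-1}$ contains only
negative powers of $z$ and has at most a simple pole. Hence it equals
$z^{-1}dM$, where $M$ is the coefficient of $z^{-1}$ in~$J$. By flatness, $M$
is a solution. Thus every gauge class contains a solution.

Now take a solution $M$, its matrix $J$, and $R\in\cG$. Applying the
construction to $Y=JR(-z)^{-1}$ defines an action of $\cG$ on solutions. Its
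orbits are the gauge classes, because a gauge transformation $G$ from $M$ to
$\wt M$ satisfies $\wt J=GJ(G|_{t=0})^{-1}$. Constant matrices act by
conjugation. An element $r$ of the Lie algebra changes $J$ by $PJ-Jr(-z)$,
where $P$ is the only matrix over $\cO[[z]]$ for which this expression contains
only negative powers of~$z$.

It remains to check that~\eqref{Eq:action} has this form. Put
$J_a=\sum_bM_{a,b}z^{-b-1}$. The third master equation reads
$J_{a+1}=-zJ_a+M_{a,0}J$. By induction, $J_a=Q_aJ-(-z)^a$ with $Q_a$ polynomial
in~$z$. Formula~\eqref{Eq:action} gives
\begin{align*}
r.J&=r_lJ_l-(-z)^lJ_0r_l
+\sum_{i+j=l-1}(-1)^{i+1}M_{0,i}\,r_l\bigl(J_j+(-z)^j\bigr)\\
&=\Bigl(r_lQ_l+\sum_{i+j=l-1}(-1)^{i+1}M_{0,i}\,r_lQ_j\Bigr)J-J\,r_l(-z)^l.
\qedhere
\end{align*}
\end{proof}

In particular, the conjugacy class of $dM$ over $\cO$ is an invariant of the
orbit.

\section{Restriction to a curve}

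In this section we show that both the equivalence of solutions and the
diagonalizability of $dM$ can be tested on one curve.

\begin{theorem}\label{Thm:restr}
Let $M$ and $\wt M$ be generically diagonalizable solutions with the same
spectrum, and let $\ell$ be a separating curve. If $R\in\cG$ takes $M|_\ell$ to
$\wt M|_\ell$, then it takes $M$ to~$\wt M$.
\end{theorem}

\begin{proof}
Replacing $M$ by $R.M$, we may assume that $M|_\ell=\wt M|_\ell$. Lagrange
interpolation gives polynomials $P_\alpha$ with coefficients in $\cO$ such that
$P_\alpha(\lambda_{i1})=\Delta\lambda_{i\alpha}$ for all~$i$. Both solutions
satisfy
$$
\Delta\,\d_\alpha M=P_\alpha(\d_1M).
$$
Let $\fa=(t_2,\dots,t_N)$, and suppose that $D=M-\wt M$ vanishes modulo $\fa^n$
for some $n\ge1$. Then so does $\d_1D$, and hence so does $\Delta\,\d_\alpha
D$. Since $\Delta\notin\fa$, every $\d_\alpha D$ vanishes modulo $\fa^n$. Thus
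$D$ vanishes modulo $\fa^{n+1}$, and by induction $D=0$.
\end{proof}

\begin{definition}
Let $V=\bigoplus_{i\in I}V_i$ and $U=\bigoplus u_i\id_{V_i}$, where the $V_i$
are nonzero and the series $u_i\in\fm$ are pairwise distinct. A solution $M$ is
\emph{of type $U$} if $dM$ is conjugate to $dU$ by a matrix invertible
over~$\cO$.
\end{definition}

\begin{theorem}\label{Thm:spread}
Let $M$ be a generically diagonalizable solution and $\ell$ a separating curve.
If $\d_sM|_\ell$ is diagonalizable over $\C[[s]]$, then $M$ is of type $U$ for
some~$U$.
\end{theorem}

Note that the eigenvalues of $dM$ are not assumed to be single-valued.

\begin{proof}
Let $\cB\subset\bar K$ be the $\cO$-algebra generated by the entries of
the~$\pi_i$. It is a Noetherian domain, stable under the Galois group, and it
contains the~$\lambda_{i\alpha}$. We will prove that $\cB=\cO$.

\smallskip\noindent
{\em Step 1: $\fm\cB\ne\cB$.}
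Restriction to $\ell$ extends to a homomorphism from the integral extension
$\cO[\lambda_{i\alpha}]$ to the algebraic closure of $\C((s))$. It does not
kill~$\Delta$. Since
\begin{equation}\label{Eq:proj}
\pi_i=\prod_{j\ne i}\frac{\d_1M-\lambda_{j1}}{\lambda_{i1}-\lambda_{j1}},
\end{equation}
it extends further to $\cB$ and takes the $\pi_i$ to the spectral projectors of
$\d_sM|_\ell$. These have entries in $\C[[s]]$. Setting $s=0$, we get a
homomorphism $\cB\to\C$ that kills~$\fm$.

\smallskip\noindent
{\em Step 2: $\cB/\mathfrak p=\C$ for every prime ideal
$\mathfrak p\supset\fm\cB$.}
Take the normalized blow-up of the maximal ideal of $\cB_{\mathfrak p}$ and
localize at a component of the exceptional divisor. Since $\cO$ is excellent,
we obtain a discrete valuation ring, essentially of finite type over $\cO$,
that dominates $\cB_{\mathfrak p}$. By the dimension formula
\cite[Theorem~15.6]{Mat}, its residue field $F$ has transcendence degree $N-1$
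over~$\C$. Identify its completion with $F[[x]]$ as a $\C$-algebra. Then
$\cB\subset F[[x]]$ and $t_\alpha\in xF[[x]]$.

The derivations $\delta$ of $F$ over $\C$ act on $F((x))$ coefficientwise.
Together with $\d_x$ they span an $N$-dimensional space of continuous
derivations. On the fraction field of $\cB$, each such derivation $D$ equals
$\sum D(t_\alpha)\d_\alpha$. This field is dense in $F((x))$, so the vectors
$(Dt_1,\dots,Dt_N)$ span $F((x))^N$.

Write $\d_xM=\sum a_i\pi_i$ and $\delta M=\sum b_i\pi_i$. Here
$a_i=\sum\lambda_{i\alpha}\d_xt_\alpha$ lies in $F[[x]]$ and
$b_i=\sum\lambda_{i\alpha}\delta t_\alpha$ lies in $xF[[x]]$. Multiply the
identity $\delta\d_xM=\d_x\delta M$ by $\pi_i$ on the left and by $\pi_j$ on
the right. For $i=j$ we get $\delta a_i=\d_xb_i$, and for $i\ne j$ we get
\begin{equation}\label{Eq:mixed}
(a_i-a_j)\,\pi_i\,\delta\pi_j=(b_i-b_j)\,\pi_i\,\d_x\pi_j .
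\end{equation}
Define $f\in xF[[x]]$ by $\d_xf=a_i-a_j$. Then $b_i-b_j=\delta f$ for
every~$\delta$. We have $f\ne0$, since otherwise $\lambda_i-\lambda_j$ would
vanish on a spanning set of vectors. So $b_i-b_j$ has a strictly larger order
in $x$ than $a_i-a_j$. By~\eqref{Eq:mixed}, $\pi_i\,\delta\pi_j\equiv0\pmod x$
for $i\ne j$. The same holds for $i=j$ because $\sum_j\delta\pi_j=0$. Summing
over $i$, we find $\delta\pi_j\equiv0\pmod x$. Thus the images in $F$ of the
generators of $\cB$ are killed by all derivations, and so they lie in~$\C$.

\smallskip\noindent
{\em Step 3.}
By Step~2, the finitely generated algebra $\cB/\fm\cB$ is finite-dimensional.
By Step~1 and Krull's intersection theorem, $\bigcap\fm^n\cB=0$. As $\cO$ is
complete, $\cB$ is a finite $\cO$-module \cite[Theorem~8.4]{Mat}. Being a
domain, it is then local, with residue field~$\C$. The Galois group permutes
the $\pi_i$ and acts trivially on the residue field. The residues of the
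$\pi_i$ are nonzero orthogonal idempotents, so they are distinct. Hence every
$\pi_i$ is Galois invariant, and $\cB=\cO$.

The closed forms $\lambda_i$ are now regular, so $\lambda_i=du_i$ with
$u_i\in\fm$. The matrix $\sum\pi_i(0)\pi_i$ conjugates $dM$ to $dU$, where
$U=\sum u_i\pi_i(0)$.
\end{proof}

\section{Normal forms on a curve}\label{Sec:curve}

In this section we normalize $z$-connections in one variable. They have the
form $d-(z^{-1}A+B)\,ds$, where $A\in\fg:=\End(V)[[s]]$ and
$B=\sum B_lz^l\in\fg[[z]]$. The procedure is the usual one in the theory of
turning points~\cite{Was}; what we need from it is uniqueness.

Fix $A$. Let $\cC\subset\fg$ be its centralizer and $\fn$ the Jacobson radical
of~$\cC$. Assume that $\cC=\fh\oplus\fn$, where $\fh$ is a subalgebra of
constant matrices.

\begin{definition}
Let $\cH\subset\fg$ be a vector subspace, stable under conjugation by
$\fh^\times$, with $\cH\cap[A,\fg]=0$. Put $\cW=\cH\oplus[A,\fg]$. We call
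$\cH$ a \emph{slice} if the following holds for every $B_0\in\fg$.
\begin{enumerate}
\item[S1:] There is a unique $G\in1+\fn$ with
$GB_0G^{-1}+\d_sG\,G^{-1}\in\cW$.
\item[S2:] The map $h\mapsto\d_sh+[h,B_0]$ is a bijection from $\fn$ to
$\fg/\cW$.
\end{enumerate}
A connection is in \emph{normal form} if $B\in\cH[[z]]$.
\end{definition}

\begin{proposition}\label{Prop:normal}
Let $\cH$ be a slice. Every connection $d-(z^{-1}A+B)\,ds$ can be put in normal
form by a gauge transformation $G$ with $G|_{z=0}\in\cC^\times$. Two normal
forms are gauge equivalent if and only if they are conjugate by an element of
$\fh[[z]]^\times$.
\end{proposition}

\begin{proof}
Property~S1 lets us assume that $B_0\in\cW$. The transformation $1+zX$ adds
$[X,A]$ to $B_0$, so we can achieve $B_0\in\cH$. For $l\ge1$ and $h\in\fn$, a
transformation $1+z^lh+z^{l+1}X+\cdots$ changes $B$ by
\begin{equation}\label{Eq:change}
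z^l\bigl(\d_sh+[h,B_0]+[X,A]\bigr)+O(z^{l+1}).
\end{equation}
By~S2 we can achieve $B_l\in\cH$ for $l=1,2,\dots$ in turn.

Conjugation by $\fh[[z]]^\times$ preserves normal forms. Let $G=\sum G_lz^l$
take one normal form to another. Then $G_0\in\cC^\times$. Multiplying $G$ on
the left by an element of $\fh^\times$, we get $G_0\in1+\fn$, and then $G_0=1$
by~S1. Suppose that $G=1+z^lG_l+\cdots$ with $l\ge1$. The change of $B_{l-1}$
is $[G_l,A]$. It lies in $\cH$, so it vanishes and $G_l\in\cC$. Multiplying by
an element of $1+z^l\fh$, we get $G_l\in\fn$. Now~\eqref{Eq:change} and~S2 give
$G_l=0$. By induction, the original $G$ lies in $\fh[[z]]^\times$.
\end{proof}

\begin{example}\label{Ex:slice}
Let $A=\d_sU|_\ell$, where each $(u_i-u_j)|_\ell$ with $i\ne j$ has a finite
order~$d_{ij}$. Then $\cC$ consists of the block diagonal matrices,
$\fn=s\cC$, and $\fh=\prod\End(V_i)$. The space $[A,\fg]$ consists of the
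off-diagonal matrices whose block $(i,j)$ is divisible by $s^{d_{ij}-1}$.
Choose any coordinates $x_{ij}$ on~$\ell$. Let $\cH$ be the space of
off-diagonal matrices whose block $(i,j)$ is a combination of the series
$\d_s(x_{ij}^b)$, $0<b<d_{ij}$, with coefficients in $\Hom(V_j,V_i)$. Then
$\cW$ is the space of all off-diagonal matrices. Properties~S1 and~S2 state
that certain linear differential equations for the diagonal blocks have unique
solutions with a given initial value. So $\cH$ is a slice.
\end{example}

Now suppose instead that $A$ has $m$ distinct eigenvalues, and let
$\Delta_A\in\C[[s]]$ be the discriminant of its characteristic polynomial. The
algebra $\cC$ is commutative and finite over $\C[[s]]$, so it is a product of
local rings. Their number $e$ is the largest number of diagonal blocks into
which $A$ can be split over $\C[[s]]$. After conjugating $A$, we may assume
that the idempotents of $\cC$ are constant. They span~$\fh$.

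\begin{lemma}\label{Lem:slice}
In this situation there is a slice of dimension $\ord\Delta_A-m+e$.
\end{lemma}

\begin{proof}
The algebra $L=\cC[s^{-1}]$ is a product of fields $\C((s^{1/q}))$ and has
dimension $m$ over $\C((s))$. Let $\d$ be its derivation that extends $d/ds$.
Let $\rho\colon\fg\to L$ be the orthogonal projection for the trace form. In an
eigenbasis of $A$ it takes the diagonal part. For $h\in\cC$ and $G\in1+\fn$ we
therefore have
$$
\rho\bigl(\d_sh+[h,B_0]\bigr)=\d h,\qquad
\rho\bigl(GB_0G^{-1}+\d_sG\,G^{-1}\bigr)=\rho(B_0)+\d\log G.
$$
Put $\cD=\rho(\fg)$ and $\fg_0=\ker\rho$. The kernel of $\d\colon\cC\to\cD$
is~$\fh$. Choose a complement of $\d\fn$ in $\cD$, and let $\cW$ be its
preimage in~$\fg$. Since $\log\colon1+\fn\to\fn$ is bijective, S1 and~S2 hold.
The torus $\fh^\times$ preserves $\cW$ and its subspace $[A,\fg]$. Any
invariant complement $\cH$ of $[A,\fg]$ in $\cW$ is a slice, and
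$$
\dim\cH=\dim\fg_0/[A,\fg]+\dim\cD/\d\cC .
$$

Let $\nu=\dim\cD/\cC=\dim\fg/(\cC\oplus\fg_0)$. The operator $[A,\cdot\,]$ on
$\fg_0$ has determinant $\pm\Delta_A$, and
$[A,\fg]/[A,\fg_0]\simeq\fg/(\cC\oplus\fg_0)$. So the first summand equals
$\ord\Delta_A-\nu$. The second is computed like the Milnor number of a curve
in~\cite{BucGre}. For large $n$ the lattice $\Lambda=\prod s^n\C[[s^{1/q}]]$
lies in $\cC$, and $\d$ maps $s\Lambda$ bijectively onto~$\Lambda$. Hence
$$
\dim\cD/\d\cC=e+\dim\cD/\Lambda-\dim\cC/s\Lambda=e+\nu-m.
$$
Adding the two summands proves the lemma.
\end{proof}

\section{Group action orbits}

\subsection{Solutions with a diagonalizable differential}

Fix $U=\bigoplus u_i\id_{V_i}$ and a separating curve~$\ell$. For $i\ne j$ put
$$
f_{ij}=u_i-u_j=g_{ij}^{\,k_{ij}},\qquad g_{ij}\in\fm,
$$
with $k_{ij}$ as large as possible. Units of $\cO$ have roots of all orders, so
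$k_{ij}$ is the greatest common divisor of the multiplicities of the
irreducible factors of~$f_{ij}$. We call $f_{ij}$ a \emph{proper power} if
$k_{ij}\ge2$. In Example~\ref{Ex:slice}, choose the coordinates $x_{ij}$ so
that $g_{ij}|_\ell=x_{ij}^{d_{ij}/k_{ij}}$.

The $z$-connection of a solution of type $U$ is gauge equivalent to one of the
form $d-z^{-1}dU-\omega$, with $\omega=\sum_{l\ge0}\omega_lz^l$. Apply
Proposition~\ref{Prop:normal} to its restriction to $\ell$, and regard the
resulting $G(s,z)$ as a gauge transformation in all the variables. The
connection keeps its form, and now
\begin{equation}\label{Eq:normal}
\omega_{ii}|_\ell=0,\qquad
\omega_{ij}|_\ell=\sum_{0<a<k_{ij}}c_{ij}^a(z)\,d(g_{ij}^a)|_\ell
+\sum_{b}n_{ij}^b(z)\,d(x_{ij}^b).
\end{equation}
The last sum is over the integers $0<b<d_{ij}$ not divisible by
$d_{ij}/k_{ij}$.

\begin{definition}
The series $c_{ij}^a\in\Hom(V_j,V_i)[[z]]$, for $i\ne j$ and $0<a<k_{ij}$, are
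the \emph{resonant coefficients} of the solution.
\end{definition}

By Propositions~\ref{Prop:gauge} and~\ref{Prop:normal}, they depend only on the
orbit, up to simultaneous conjugation by $\prod\GL(V_i[[z]])$.

\begin{theorem}\label{Thm:main}
Two solutions of type $U$ are equivalent if and only if their resonant
coefficients are conjugate by an element of $\prod\GL(V_i[[z]])$.
\end{theorem}

The proof is an induction on the powers of~$z$. At each step we must divide a
$1$-form by $df_{ij}$, and the quotient may have poles. We begin with three
lemmas that control these poles.

Let $p\in\fm$ be irreducible and let $v=v_p$ be its valuation on~$K$. Some
partial derivative $\d_\beta p$ is not divisible by~$p$. Over the localization
$\cO_{(p)}$, the forms $dp$ and $dt_\alpha$, $\alpha\ne\beta$, are then a basis
of the $1$-forms. For a form, or a matrix of forms, let $v$ be the least
valuation of its coefficients in the \emph{logarithmic} basis $dp/p$,
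$dt_\alpha$ ($\alpha\ne\beta$). Then
$v(\theta\wedge\eta)\ge v(\theta)+v(\eta)$. A regular $1$-form has $v\ge0$, and
its coefficient of $dp/p$ is divisible by~$p$. For $f\in K^\times$, the form
$df/f-v(f)\,dp/p$ is regular over $\cO_{(p)}$. In particular, $v(df)\ge v(f)$.

\begin{lemma}\label{Lem:const}
If $w\in\fm$ and $dw\wedge dp\equiv0\pmod p$, then $p$ divides~$w$.
\end{lemma}

\begin{proof}
Otherwise $w\,\d_\beta p$ is nonzero in the complete local domain $\cO/(p)$.
So there is a formal arc through the origin on which $p$ vanishes and
$w\,\d_\beta p$ does not. Since $\d_\beta p\,dw\equiv\d_\beta w\,dp\pmod p$,
the series $w$ is constant on this arc. Thus it is zero there, a contradiction.
\end{proof}

\begin{lemma}\label{Lem:divide}
Let $f\in\fm$ be nonzero, and let $\theta$ be a regular $1$-form with
$df\wedge\theta=0$. Write $\theta=y\,df$ with $y\in K$. If $p\nmid f$, then
$v(y)\ge0$. If $p\mid f$, then $v(yf)\ge1$ and $v(\theta)\ge1$.
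\end{lemma}

\begin{proof}
In the first case $df\not\equiv0\pmod p$ by Lemma~\ref{Lem:const}. In the
second case the coefficient of $dp/p$ in $\theta=yf\cdot df/f$ is $yf$ times a
unit of~$\cO_{(p)}$.
\end{proof}

Call a regular $\End(V)$-valued $1$-form $\theta$ \emph{admissible} if
$\theta_{ii}=0$ for all $i$ and $df_{ij}\wedge\theta_{ij}=0$ for all $i\ne j$.

\begin{lemma}\label{Lem:key}
Let $\theta$, $\wt\theta$, $\eta$ be admissible forms and $\sigma$ a regular
form such that
$$
(d\eta-\wt\theta\wedge\eta-\eta\wedge\theta)_{ij}=df_{ij}\wedge\sigma_{ij}
\qquad\text{for all } i\ne j.
$$
Write $\eta_{ij}=\gamma_{ij}\,df_{ij}$. Then either all $\gamma_{ij}$ are
regular, or there are $i\ne j$ and an integer $0<a<k_{ij}$ such that
$\eta_{ij}=\varphi\,d(g_{ij}^a)$ with $\varphi$ regular and $\varphi(0)\ne0$.
\end{lemma}

\begin{proof}
Suppose that some $\gamma_{ij}$ has a pole. Let $\varepsilon$ be the least
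number such that
\begin{equation}\label{Eq:eps}
v_p(\gamma_{ij})\ge-\varepsilon\,v_p(f_{ij})
\qquad\text{for all } p \text{ and all } i\ne j.
\end{equation}
By Lemma~\ref{Lem:divide}, it exists, it is rational, and $0<\varepsilon<1$.
Choose $i$, $j$, and a factor $p$ of $f_{ij}$ for which equality holds. Write
$f$, $g$, $k$, $\gamma$ for $f_{ij}$, $g_{ij}$, $k_{ij}$, $\gamma_{ij}$, and
put $n=v(f)$. Our equation reads
\begin{equation}\label{Eq:key}
d\gamma\wedge df=df\wedge\sigma_{ij}+\sum_{h\ne i,j}
\bigl(\wt\theta_{ih}\wedge\eta_{hj}+\eta_{ih}\wedge\theta_{hj}\bigr).
\end{equation}

We claim that every term on the right has $v>(1-\varepsilon)n$. The first one
has $v\ge n$. Since $f=f_{ih}+f_{hj}$ and $\wt\theta_{ih}\wedge df_{ih}=0$, we
have
$$
\wt\theta_{ih}\wedge\eta_{hj}=\wt\theta_{ih}\wedge\gamma_{hj}\,df_{hj}
=\wt\theta_{ih}\wedge\gamma_{hj}\,df.
$$
With $n'=v(f_{hj})$, the valuation of this term is thus at least
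$$
v(\wt\theta_{ih})+\max(n,n')-\varepsilon n'.
$$
If $n'\ne n$, then $\max(n,n')-\varepsilon n'>(1-\varepsilon)n$. If $n'=n$,
then $p$ divides $f_{ih}$, and $v(\wt\theta_{ih})\ge1$ by
Lemma~\ref{Lem:divide}. The term $\eta_{ih}\wedge\theta_{hj}$ is estimated in
the same way. This proves the claim.

Choose an entry $y$ of $\gamma$ with $v(y)=-\varepsilon n$. Write
$\varepsilon=b/q$ in lowest terms and put $w=y^qf^b$. By~\eqref{Eq:eps} we have
$w\in\cO$, and $p\nmid w$. By~\eqref{Eq:key} and the claim,
$$
v\Bigl(\frac{dw}{w}\wedge\frac{df}{f}\Bigr)
=v\Bigl(\frac{dy\wedge df}{yf}\Bigr)>0.
$$
Expand $dw=w_0\,dp+\sum_{\alpha\ne\beta}w_\alpha dt_\alpha$. The coefficient of
$dt_\alpha\wedge dp/p$ in $dw\wedge df/f$ is congruent to $nw_\alpha$
modulo~$p$. So $p$ divides $w_\alpha$ for all $\alpha\ne\beta$, that is,
$dw\wedge dp\equiv0\pmod p$. By Lemma~\ref{Lem:const}, $w$ is a unit of~$\cO$.

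It follows that $q$ divides the multiplicity of every irreducible factor
of~$f$. So $q\mid k$, and $a=(1-\varepsilon)k$ is an integer with $0<a<k$. We
have $\eta_{ij}=\varphi\,d(g^a)$, where
$\varphi=\frac ka\,\gamma\,g^{\varepsilon k}$. This matrix is regular
by~\eqref{Eq:eps}. Finally, $\varphi(0)\ne0$ because
$(yg^{\varepsilon k})^q=w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:main}]
Only the ``if'' part remains to be proved. Take two $z$-connections
$d-z^{-1}dU-\omega$ and $d-z^{-1}dU-\wt\omega$ that satisfy~\eqref{Eq:normal}.
After a conjugation we may assume that their resonant coefficients are equal.
We will identify the connections by gauge transformations that equal $1$
on~$\ell$, and so do not affect~\eqref{Eq:normal}.

With the convention $f_{ii}=0$, flatness means that
\begin{equation}\label{Eq:flat}
df_{ij}\wedge\omega_{ij}=z\,(d\omega-\omega\wedge\omega)_{ij}.
\end{equation}
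In degree $0$ this says that $\omega_{0,ij}$ is a multiple of $df_{ij}$ over
$K$ for $i\ne j$. In degree $1$, for $i=j$, it then gives
$d\omega_{0,ii}=\omega_{0,ii}\wedge\omega_{0,ii}$. So a block diagonal gauge
transformation, independent of $z$ and equal to $1$ at the origin, kills
all~$\omega_{0,ii}$. It equals $1$ on $\ell$ because
$\omega_{0,ii}|_\ell=0$. Thus we may assume that $\omega_0$ and $\wt\omega_0$
are admissible.

\smallskip\noindent
{\em Step of induction.}
Suppose that $\wt\omega-\omega=z^l\eta+z^{l+1}\sigma+\cdots$ for some $l\ge0$.
Subtract the two equations~\eqref{Eq:flat}. In degrees $l$ and $l+1$ we get
\begin{equation}\label{Eq:diff}
df_{ij}\wedge\eta_{ij}=0,\qquad
(d\eta-\wt\omega_0\wedge\eta-\eta\wedge\omega_0)_{ij}=df_{ij}\wedge\sigma_{ij}.
\end{equation}

First we make $\eta$ admissible. For $l=0$ it already is. For $l\ge1$, take
$i=j$ in~\eqref{Eq:diff}. Each product of off-diagonal blocks that occurs is a
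product of two multiples of the same form $df_{ih}$, so $d\eta_{ii}=0$. Let $H$
be the block diagonal matrix with $dH_{ii}=\eta_{ii}$ and $H(0)=0$. It vanishes
on~$\ell$. Applying $1-z^lH$ to the second connection replaces $\eta$ by
$\eta-dH-[H,\omega_0]$, whose diagonal blocks vanish.

Now Lemma~\ref{Lem:key} applies. Its second alternative is impossible. Indeed,
the expansion of $\eta_{ij}|_\ell$ in the forms $d(x_{ij}^b)$ would begin with
$b=a\,d_{ij}/k_{ij}$. But the resonant coefficients of the two connections are
equal, so by~\eqref{Eq:normal} this term is absent.

Hence the off-diagonal matrix $\gamma=(\gamma_{ij})$ is regular, and
$\eta=[dU,\gamma]$. The coefficient of $ds$ in $\eta|_\ell$ lies in
$\cH\cap[A,\fg]=0$, so $\gamma|_\ell=0$. Applying $1+z^{l+1}\gamma$ to the
second connection changes $\wt\omega$ by $-z^l\eta+O(z^{l+1})$. This completes
the step.

The product of all these gauge transformations converges $z$-adically and
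identifies the connections. By Proposition~\ref{Prop:gauge}, the solutions are
equivalent.
\end{proof}

\subsection{Orbits that contain a diagonal solution}

\begin{corollary}\label{Cor:crit}
Let $M$ be any solution and $\ell$ a separating curve. Then $M$ is equivalent
to a diagonal solution if and only if
\begin{enumerate}
\item[(a)] $M$ is generically diagonalizable and $\d_sM|_\ell$ is
diagonalizable over $\C[[s]]$, and
\item[(b)] the resonant coefficients of $M$ vanish.
\end{enumerate}
The solutions of type $U$ form a single orbit if and only if no difference
$u_i-u_j$ with $i\ne j$ is a proper power.
\end{corollary}

\begin{proof}
Condition~(a) is necessary by Proposition~\ref{Prop:gauge}. If it holds, then
$M$ is of some type $U$ by Theorem~\ref{Thm:spread}, so~(b) makes sense. A
diagonal solution with the spectrum of $M$ is conjugate to $U$ by a constant
matrix, and the resonant coefficients of $U$ vanish. So the first assertion
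follows from Theorem~\ref{Thm:main}.

If no $f_{ij}$ is a proper power, there are no resonant coefficients. Suppose
that $f_{ij}=g^k$ with $g=g_{ij}$ and $k\ge2$. Choose a nonzero map
$E\colon V_j\to V_i$. Then
\begin{equation}\label{Eq:counter}
M=U+g^{k+1}E
\end{equation}
is a solution. The gauge transformation $1+\frac{k+1}{k}\,gE$ takes its
connection to $d-z^{-1}dU-\frac{k+1}{k}E\,dg$. Thus $M$ is of type $U$ and
$c_{ij}^1\ne0$.
\end{proof}

Adding $N$ diagonal entries given by generic linear forms
turns~\eqref{Eq:counter} into an immersion and keeps $c_{ij}^1\ne0$. So the
obstruction also occurs for the nonsingular solutions of~\cite{ShaZvo}.

\begin{corollary}\label{Cor:lead}
Let $M=M^{(n)}+O(t^{n+1})$ be a solution, where $M^{(n)}$ is homogeneous of
degree $n\ge1$. Assume that $M^{(n)}$ has $m$ distinct eigenvalues at some
point of~$\C^N$. Then its eigenvalues $\bar u_1,\dots,\bar u_m$ are homogeneous
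polynomials. If no $\bar u_i-\bar u_j$ with $i\ne j$ is a proper power, then
$M$ is equivalent to a diagonal solution.

Conversely, let $\bar u_1,\dots,\bar u_m$ be homogeneous polynomials of degree
$n$ such that $\bar u_1-\bar u_2$ is zero or a proper power. Then some solution
$\diag(\bar u_1,\dots,\bar u_m)+O(t^{n+1})$ is not equivalent to a diagonal
one.
\end{corollary}

\begin{proof}
On the line $t=s\xi$ through the given point $\xi$ we have
$\d_sM=ns^{n-1}(M^{(n)}(\xi)+O(s))$. This matrix is diagonalizable over
$\C[[s]]$, with distinct eigenvalues. By Theorem~\ref{Thm:spread},
$dM=\sum\pi_i\,du_i$ with regular~$\pi_i$. Hence the $u_i$ lie in $\fm^n$, and
their terms of degree $n$ are the~$\bar u_i$. If $u_i-u_j$ were a proper power,
its leading term $\bar u_i-\bar u_j$ would be one too. So
Corollary~\ref{Cor:crit} applies.

For the converse, use~\eqref{Eq:counter} if $\bar u_1\ne\bar u_2$. Otherwise
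put $t_1^{n+1}$ in position $(1,2)$ of the diagonal matrix. The resulting
solution is not generically diagonalizable.
\end{proof}

A nonzero linear form is never a proper power, so the case $n=1$ is Theorem~4.1
of~\cite{ShaZvo}.

\begin{example}
The absence of proper powers does not imply condition~(a). Take $N=2$, with
coordinates $a,b,c$ subject to $a+b+c=0$. Define a polynomial $W(x)$ by
$W(0)=0$ and $W'=(x-a)(x-b)(x-c)$. The cokernel of $z\d_x-W'$ on $\cO[x][[z]]$
is a free $\cO[[z]]$-module of rank~$3$. The commuting operators
$z\d_\alpha-\d_\alpha W$ define a $z$-connection on it, a pull-back of the
connection of the singularity~$A_3$. Its form $\Phi$ is multiplication by
$d_tW$ on $\cO[x]/(W')$. The $u_i$ are the critical values of $W$, and
$W(a)-W(b)=\frac14c\,(a-b)^3$, so by symmetry no difference is a proper power.
But $\cO[x]/(W')$ is a local ring and has no nontrivial idempotents. So the
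spectral projectors are not regular, and the orbit contains no diagonal
solution.
\end{example}

\subsection{Values of the resonant coefficients}

Given a collection $c=(c_{ij}^a)$, let $\omega^c$ be the off-diagonal form with
blocks $\sum_ac_{ij}^a(z)\,d(g_{ij}^a)$.

\begin{proposition}\label{Prop:real}
If $\omega^c\wedge\omega^c=0$, then $c$ is the collection of resonant
coefficients of a solution of type~$U$. The converse holds if all $u_i$ are
quadratic forms and $\ell$ is a line.
\end{proposition}

The condition holds automatically if $N=1$, or if $c$ is supported on one pair
$\{i,j\}$. Thus none of the resonant coefficients can be omitted from
Theorem~\ref{Thm:main}. On the other hand, for $U=\diag(t_1^2,0,-t_2^2)$ the
relations are exactly $c^1_{12}c^1_{23}=c^1_{32}c^1_{21}=0$.

\begin{proof}
The form $\omega^c$ is closed, its coefficients are admissible, and it
satisfies~\eqref{Eq:normal}. The two sides of~\eqref{Eq:flat} differ by
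$z\,(\omega^c\wedge\omega^c)_{ij}$. So the first assertion follows from
Proposition~\ref{Prop:gauge}.

For the converse, let $\wt\omega$ be flat with resonant coefficients $c$, and
suppose that $\omega^c\wedge\omega^c=z^lQ+O(z^{l+1})$. We must show that the
constant $2$-form $Q$ vanishes. Its diagonal blocks do. So does $Q_{ij}$ if
$f_{ij}$ is a square, since $g_{ih}^2+g_{hj}^2=g_{ij}^2$ forces the linear
forms $g_{ih}$ and $g_{hj}$ to be proportional.

Run the proof of Theorem~\ref{Thm:main} with $\omega=\omega^c$. Its steps
$0,\dots,l-1$ use~\eqref{Eq:flat} only in degrees at most~$l$. Making $\eta$
admissible in step $l$ uses in addition only $Q_{ii}=0$. We arrive at an
admissible $\eta$ with
$$
Q_{ij}=(d\eta-\wt\omega_0\wedge\eta-\eta\wedge\omega^c_0)_{ij}
-df_{ij}\wedge\sigma_{ij}.
$$
If $f_{ij}$ is a square, then $\eta_{ij}$ is a regular multiple of $dg_{ij}$
whose restriction to $\ell$ is zero. So it vanishes at the origin. Otherwise
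$f_{ij}$ has no multiple factors, and Lemma~\ref{Lem:divide} gives
$\eta_{ij}=\gamma_{ij}\,df_{ij}$ with $\gamma_{ij}$ regular. Then both
$\eta_{ij}$ and $d\eta_{ij}$ vanish at the origin. Evaluating the formula there
shows that the remaining blocks of $Q$ vanish.
\end{proof}

\subsection{Solutions with generically distinct eigenvalues}

Here we assume nothing at the origin. In every conjugacy class of matrices over
$\C[[s]]$ with $m$ distinct eigenvalues, fix a representative $A$ and a slice
$\cH_A$ as in Lemma~\ref{Lem:slice}.

\begin{theorem}\label{Thm:distinct}
Fix a spectrum with $m$ distinct eigenvalues and a separating curve~$\ell$. The
following data are complete invariants of the orbit of a solution $M$ with this
spectrum:
\begin{enumerate}
\item[(a)] the conjugacy class of $\d_sM|_\ell$ over $\C[[s]]$, with
representative $A$;
\item[(b)] the normal form $B\in\cH_A[[z]]$ of the restriction to $\ell$, up to
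conjugation by $(\C[[z]]^\times)^e$.
\end{enumerate}
The second invariant consists of $\ord(\Delta|_\ell)-m+e$ power series in~$z$.
If $N=1$, every pair $(A,B)$ with the given spectrum occurs.
\end{theorem}

\begin{proof}
By Theorem~\ref{Thm:restr}, two such solutions are equivalent if and only if
their restrictions to $\ell$ are. Propositions~\ref{Prop:gauge}
and~\ref{Prop:normal} and Lemma~\ref{Lem:slice} classify the restrictions. For
$N=1$ every connection is flat, so it comes from a solution by
Proposition~\ref{Prop:gauge}.
\end{proof}

For $A=\left(\begin{smallmatrix}0&s^n\\1&0\end{smallmatrix}\right)$ with
$n\ge1$ we get $n-1$ series, as in the normal forms of rank two
in~\cite{HanRus,DavHer1}.

\section{Solutions with a nilpotent part}

In this section we show that every solution excluded from
Theorem~\ref{Thm:restr} violates its conclusion. We deform such a solution by a
matrix Hamilton-Jacobi flow that depends on an arbitrary function of $N$
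variables.

\begin{theorem}\label{Thm:nilp}
Let $N\ge2$, let $M$ be a solution that is not generically diagonalizable, and
let $\ell$ be any curve. The solutions that have the same spectrum as $M$ and
the same restriction to $\ell$ meet uncountably many orbits.
\end{theorem}

\begin{proof}
Some $\d_\beta M$ is not diagonalizable over~$\bar K$. Let $h\in\cO[y]$ be the
monic polynomial whose roots are its eigenvalues, each taken once. Then
$h(\d_\beta M)\ne0$; let $\nu$ be its order in~$t$. For
$\varphi\in t_2\,\fm^{\nu+1}$ consider the equation
\begin{equation}\label{Eq:flow}
X=M+\varphi\int_0^\tau h(\d_\beta X)\,d\tau .
\end{equation}
Its right-hand side is an $\fm$-adic contraction. So it has a unique solution
$X$ with entries in $\C[\tau][[t]]$. Put $M^\varphi=X|_{\tau=1}$. This matrix
agrees with $M$ on~$\ell$.

\smallskip\noindent
{\em The matrix $M^\varphi$ is a solution.}
With $H=\d_\tau X=\varphi\,h(\d_\beta X)$ we have
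$$
\d_\tau[\d_iX,\d_jX]=\d_i[H,\d_jX]-\d_j[H,\d_iX].
$$
If all commutators $[\d_iX,\d_jX]$ are divisible by $\tau^n$ for some $n\ge1$,
then so is the right-hand side. Hence they are divisible by $\tau^{n+1}$. They
vanish at $\tau=0$, so they vanish identically. Thus $X$ satisfies the
commutativity equation in the variables $(t,\tau)$.

\smallskip\noindent
{\em The spectrum does not change.}
Let $\sum y_\alpha dt_\alpha+\mu\,d\tau$ be an eigenvalue of $dX$ over the
field of Puiseux series in $\tau$ with coefficients in~$\bar K$. The $y_\alpha$
have nonnegative orders in~$\tau$. The constant term of $y_\beta$ is a root of
$h$, so $\mu=\varphi\,h(y_\beta)$ has positive order. The eigenvalue is closed
by the proof of Lemma~\ref{Lem:closed}. Therefore
$$
\d_\tau\mu=\varphi\,h'(y_\beta)\,\d_\tau y_\beta
=\varphi\,h'(y_\beta)\,\d_\beta\mu .
$$
If $\mu\ne0$, the left-hand side has a smaller order than the right-hand side.
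So $\mu=0$ and $\d_\tau y_\alpha=\d_\alpha\mu=0$. Thus the polynomial
$\det(y-\sum\xi_\alpha\d_\alpha X)$ does not depend on~$\tau$.

\smallskip\noindent
{\em Counting orbits.}
Let $X$ and $\wt X$ correspond to $\varphi\ne\wt\varphi$, and put
$a=\ord(\varphi-\wt\varphi)$. By~\eqref{Eq:flow},
$h(\d_\beta X)\equiv h(\d_\beta M)\pmod{\fm^{\nu+1}}$. Also,
$\wt\varphi\,(h(\d_\beta X)-h(\d_\beta\wt X))$ has order at least
$\ord(X-\wt X)+1$. Subtracting the two equations~\eqref{Eq:flow}, we get
$$
X-\wt X\equiv\tau\,(\varphi-\wt\varphi)\,h(\d_\beta M)\pmod{\fm^{a+\nu+1}}.
$$
So the map that takes $\varphi$ to the $n$-jet of $M^\varphi$ is injective on
the space of polynomials in $t_2\,\fm^{\nu+1}$ of degree at most $n-\nu$. This
map is polynomial, and its source has dimension $n^N/N!+O(n^{N-1})$.

By~\eqref{Eq:action}, the group $\cG$ acts algebraically on the $n$-jets of
solutions through its quotient modulo $z^n$, which has dimension $m^2n$. So the
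polynomials $\varphi$ for which $M^\varphi$ lies in a given orbit are contained
in a subvariety of dimension at most $m^2n$. For large $n$ this subvariety is
proper, and countably many proper subvarieties do not cover a complex vector
space.
\end{proof}

\end{document}
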